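\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\un}[1]{\mathbf 1_{\{#1\}}}

\title[A short proof of uniqueness for a self-similar SDE]{A short proof of restricted pathwise uniqueness for a self-similar SDE with stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berestycki, D\"oring, Mytnik and Zambotti determined when a self-similar SDE with H\"older coefficients and spectrally positive stable noise has a solution that spends no time at $0$, and proved that this solution is unique and strong. We give a short proof of their theorem and of their extinction criterion. A small constant immigration keeps the process away from $0$, and letting it vanish produces a strong solution that lies above all others. Uniqueness then follows by comparing a single moment. The only well-posedness result used is the one for Lipschitz coefficients.
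\end{abstract}
\maketitle

\section{Introduction and Results}

Pathwise uniqueness for SDEs with stable noise and H\"older coefficients has been studied by many authors, mostly by adapting the method of Yamada and Watanabe; see \cite{FL, LM, Fournier, LP}. Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ} applied this method to an equation in which neither the drift nor the noise coefficient is Lipschitz at the origin. The purpose of this note is to obtain their results by a more elementary argument.

The equation is
\begin{equation}\label{sde}
Z_t=x+\int_0^t Z_{s-}^{\beta}\,dL_s+\theta\int_0^t Z_s^{\eta}\,ds,\qquad t\geq 0,
\end{equation}
where the initial value $x$ is deterministic and
\begin{equation}\label{ass}
\alpha\in(1,2),\quad \beta\in[1-1/\alpha,1),\quad \eta=1-\alpha(1-\beta),\quad \theta\geq 0.
\end{equation}
The noise $L$ is the centred spectrally positive $\alpha$-stable process with L\'evy measure
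\[
\nu(du)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}\,u^{-1-\alpha}\,du,\qquad u>0,
\]
so that $\log\E[e^{-\lambda L_1}]=\lambda^\alpha$. It is a L\'evy process with respect to a filtration $(\mathcal G_t)_{t\geq0}$ satisfying the usual conditions. By a \emph{solution} we always mean a non-negative, c\`adl\`ag, $(\mathcal G_t)$-adapted one. It is \emph{strong} if it is adapted to the augmented filtration of $L$.

The coefficients are Lipschitz away from the origin, so the solution exists and is unique up to
\[
T_0:=\inf\{t\geq0: Z_t=0\}.
\]
The first result of \cite{BDMZ} decides whether this time is finite.\footnote{Statements and numbering refer to the arXiv version of \cite{BDMZ} of November 2011.}

\begin{theorem}[{\cite[Theorem 1.1]{BDMZ}}]\label{T0}
Assume \eqref{ass} and $x>0$. If $\theta<\Gamma(\alpha)$, then $T_0<\infty$ almost surely. If $\theta\geq\Gamma(\alpha)$, then $T_0=\infty$ almost surely.
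\end{theorem}

When $\eta>0$ both coefficients vanish at $0$, and the trapped process $\bar Z=(Z_{t\wedge T_0})_{t\geq 0}$ is a solution. The main theorem of \cite{BDMZ} concerns solutions of the opposite kind, those in the class
\[
\mathcal S:=\Big\{Z\geq 0\ :\ \int_0^\infty\un{Z_t=0}\,dt=0\ \text{ a.s.}\Big\}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{BDMZ}}]\label{T1}
Assume \eqref{ass} with $\beta>1-1/\alpha$, let $x>0$, and put $\theta_c:=\Gamma(\alpha\beta)/\Gamma(\eta)$.
\begin{itemize}
\item[A)] For $\theta>\theta_c$, Equation \eqref{sde} has exactly one solution in $\mathcal S$, up to indistinguishability, and this solution is strong.
\item[B)] For $\theta\leq\theta_c$, Equation \eqref{sde} has no solution in $\mathcal S$.
\end{itemize}
\end{theorem}

Since $\theta_c<\Gamma(\alpha)$, there are three regimes. The proofs below describe them as follows.
\begin{itemize}
\item[-] For $\theta\leq\theta_c$, the trapped process $\bar Z$ is the only solution, in $\mathcal S$ or not.
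\item[-] For $\theta_c<\theta<\Gamma(\alpha)$, there is a largest solution. It differs from $\bar Z$ and is the only solution in $\mathcal S$.
\item[-] For $\theta\geq\Gamma(\alpha)$, there is only one solution, and it stays positive.
\end{itemize}

In \cite{BDMZ}, Theorem \ref{T0} is derived from Lamperti's transformation \cite{L}. For Theorem \ref{T1}, a new jump type SDE is derived for $Z^{1-\eta}$, by means of $L^p$ estimates for Poisson integrals, and the transformation is shown to be reversible. The new jump coefficient is shown to be H\"older of the borderline order $1-1/\alpha$. Uniqueness is then obtained by refining the Yamada--Watanabe estimates of \cite{LM}, and existence by truncation, tightness and identification of weak limits as in \cite{FL}. The related results of D\"oring and Barczy \cite{DB} and of Li and Pu \cite{LP} also rest on Yamada--Watanabe estimates, and we know of no earlier proof of Theorem \ref{T1} that avoids them.

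The present proof needs none of these steps. We add a constant $\eps>0$ to the drift in \eqref{sde}. The resulting process never reaches $0$, so the Lipschitz theory applies to it. As $\eps\downarrow0$ it decreases to a strong solution $\hat Z$ of \eqref{sde} which dominates every solution. If $\theta>\theta_c$, a bound on a negative moment survives the limit and shows that $\hat Z\in\mathcal S$. Finally, $\E[Z_t^{1-\eta}]$ has the same value for all solutions in $\mathcal S$, so they all equal $\hat Z$.

The contribution is this combination; the ingredients have precedents. The Beta integral and the shifted power in Lemma \ref{ito} come from \cite{BDMZ}. Lemma \ref{moment} is an averaged form of their Lemma 3.1, and is much easier to prove. Power and logarithmic test functions were applied to extinction problems for such equations by Li, Yang and Zhou \cite{LYZ} and Ma, Yang and Zhou \cite{MYZ}, and Section \ref{S2} follows that approach. Comparison by linearization, the construction of extremal solutions as monotone limits, and the remark that ordered solutions with the same law coincide are classical; see \cite[Chapter V]{P}, \cite[Chapter VI]{IW} and \cite[Chapter IX]{RY}. Vanishing immigration is used by Foucart and Rebotier \cite[Section 5.2]{FR} to extend at $0$ a class of branching processes with interaction, which they study through Laplace duality.

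\subsubsection*{Organization of the Proofs}

Theorem \ref{T0} is proved in Section \ref{S2} and Theorem \ref{T1} in Section \ref{S3}. Section \ref{S4}, which is not needed for either, treats scaling and dependence on the initial value. Besides It\^o's formula and basic martingale theory, we use three textbook facts about a semimartingale $X$ with $X_0=0$.
\begin{itemize}
\item[(F1)] If $F,G:\R\to\R$ are Lipschitz, then $dY_t=F(Y_{t-})\,dX_t+G(Y_t)\,dt$ has a unique real-valued solution for each initial value, and uniqueness also holds up to any stopping time. For $X=L$ the solution is strong \cite[Theorem V.7]{P}.
\item[(F2)] If $X$ has no negative jumps, then the solution of $\mathcal E_t=1+\int_0^t\mathcal E_{s-}\,dX_s$ and its left limits are strictly positive \cite[Theorem I.4.61]{JS}.
\item[(F3)] If predictable processes $H^n$ converge pointwise to $H$ and are dominated by a locally bounded predictable process, then $\int H^n\,dX\to\int H\,dX$ in probability, uniformly on bounded time intervals \cite[Theorem I.4.31]{JS}.
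\end{itemize}

\section{Power Functions and the Proof of Theorem \ref{T0}}\label{S2}

We abbreviate
\[
\kappa:=1-\eta=\alpha(1-\beta)\in(0,1],\qquad g(p):=\frac{\Gamma(\alpha-p)}{\Gamma(1-p)},\quad p\in[0,1).
\]
The function $g$ is continuous, and it is strictly decreasing because
\[
\frac{\Gamma(\alpha-1)}{g(p)}=\int_0^1u^{-p}(1-u)^{\alpha-2}\,du.
\]
The two thresholds are $\Gamma(\alpha)=g(0)$ and, for $\eta>0$, $\theta_c=g(\kappa)$. In particular $\theta_c<\Gamma(\alpha)$.

We treat \eqref{sde} together with its version with immigration at rate $\eps\in[0,1]$:
\begin{equation}\label{imm}
Y_t=y+\int_0^tY_{s-}^\beta\,dL_s+\int_0^t(\theta Y_s^\eta+\eps)\,ds.
\end{equation}
Given a stopping time $\tau\leq\infty$, we say that a process $U$ has \emph{drift} $b$ on $[0,\tau]$ if $U_{t\wedge\tau}-\int_0^{t\wedge\tau}b_s\,ds$ is a local martingale. If moreover $U\geq0$, $U_0$ is deterministic and $b\leq KU$ for a constant $K\geq 0$, then $e^{-Kt}U_t$ stopped at $\tau$ is a non-negative local supermartingale. Hence
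\begin{equation}\label{super}
\E[U_\sigma]\leq e^{Kt}U_0\qquad\text{for all stopping times }\sigma\leq t\wedge\tau.
\end{equation}

The next lemma contains the only calculation of the paper. Let $f_p(z):=z^p/p$ for $p\in(0,1)$, and $f_0(z):=\log z$.

\begin{lemma}\label{ito}
Let $p\in[0,1)$ and $a\geq0$. Suppose that $Y$ solves \eqref{imm} on $[0,\tau]$ and that $Y+a$ is bounded below there by a positive constant. Then on $[0,\tau]$ the process $f_p(Y+a)$ has drift
\begin{equation}\label{drifta}
\big(\theta R^\eta-g(p)R^{\alpha\beta}\big)(Y+a)^{p-\kappa}+\eps(Y+a)^{p-1},\qquad R:=\frac{Y}{Y+a}.
\end{equation}
In the case $a=0$, the drift of $f_p(Y)$ is therefore
\begin{equation}\label{drift0}
\big(\theta-g(p)\big)Y^{p-\kappa}+\eps Y^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $f_p'(z)=z^{p-1}$ and $\int_v^\infty(u-v)\,\nu(du)=v^{1-\alpha}/\Gamma(2-\alpha)$. For $z>0$, Taylor's formula with integral remainder and Fubini's theorem give
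\begin{align*}
&\int_0^\infty\big(f_p(z+u)-f_p(z)-uf_p'(z)\big)\,\nu(du)\\
&\qquad=\frac{p-1}{\Gamma(2-\alpha)}\int_0^\infty(z+v)^{p-2}v^{1-\alpha}\,dv\\
&\qquad=\frac{p-1}{\Gamma(2-\alpha)}\,B(2-\alpha,\alpha-p)\,z^{p-\alpha}=-g(p)z^{p-\alpha}.
\end{align*}
The derivatives $f_p'$ and $f_p''$ are bounded on a half-line containing the range of $Y+a$, and $\int (u\wedge u^2)\,\nu(du)<\infty$. So It\^o's formula applies and its jump sum can be compensated. A jump of $L$ of size $u$ moves $Y$ by $Y_{s-}^\beta u$, and the image of $\nu$ under $u\mapsto cu$ is $c^\alpha\nu$. The drift of $f_p(Y+a)$ is thus
\[
(\theta Y^\eta+\eps)(Y+a)^{p-1}-g(p)Y^{\alpha\beta}(Y+a)^{p-\alpha}.
\]
This is \eqref{drifta}, because $1-\eta=\alpha-\alpha\beta=\kappa$.
\end{proof}

Let us now construct the solution of \eqref{imm} from $y>0$ up to the time it reaches $0$. For an integer $m>1/y$, replace $Y$ by $Y\vee\frac1m$ in the coefficients. By (F1) the modified equation has a strong solution. Let $\tau_m$ be the first time that this solution is at most $1/m$. By uniqueness these solutions are consistent, and they define a process $Y$ on $[0,\zeta)$, where $\zeta:=\lim_m\tau_m$. This process solves \eqref{imm} on every $[0,\tau_m]$. As it has no negative jumps,
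\[
Y\geq 1/m\ \text{ on }[0,\tau_m],\qquad Y_{\tau_m}=1/m\ \text{ on }\{\tau_m<\infty\}.
\]
Again by (F1), any solution $Z$ of \eqref{imm} agrees with $Y$ on $[0,\zeta)$. On $\{\zeta<\infty\}$ it therefore satisfies $Z_{\zeta-}=0$ and $\Delta Z_\zeta=Z_{\zeta-}^\beta\Delta L_\zeta=0$. So $\zeta$ is its first hitting time of $0$.

\begin{lemma}\label{pos}
Suppose that $\theta\geq\Gamma(\alpha)$, or that both $\eps>0$ and $\eta>0$. Then $\zeta=\infty$ almost surely. In particular, \eqref{imm} has a unique solution from every $y>0$, and it is strong.
\end{lemma}

\begin{proof}
By \eqref{drift0}, the drift of $\log Y$ on $[0,\tau_m]$ is $(\theta-\Gamma(\alpha))Y^{-\kappa}+\eps Y^{-1}$. As a function of $Y\in(0,\infty)$ this is bounded below under either hypothesis; in the second case this is because $\kappa<1$. The function $h(z):=z-\log z$ satisfies $h(z)\geq\max(1,z/2)$, and $z^\eta\leq1+z$. Hence the drift of $h(Y)$ is at most $Kh(Y)$, with $K$ independent of $m$. By \eqref{super},
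\[
\P(\tau_m\leq t)\log m\leq\E[h(Y_{t\wedge\tau_m})]\leq e^{Kt}h(y).
\]
Letting $m\to\infty$ gives $\P(\zeta\leq t)=0$ for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T0}]
Take $\eps=0$ and $y=x$. The case $\theta\geq\Gamma(\alpha)$ is contained in Lemma \ref{pos}. If $\theta<\Gamma(\alpha)=g(0)$, choose $p\in(0,\kappa)$ with $g(p)>\theta$. By \eqref{drift0},
\[
Y_{t\wedge\tau_m}^p+p\big(g(p)-\theta\big)\int_0^{t\wedge\tau_m}Y_s^{p-\kappa}\,ds
\]
is a non-negative local martingale. By the maximal inequality it ever exceeds a level $r$ with probability at most $x^p/r$, whatever the value of $m$. Therefore
\[
M:=\sup_{t<\zeta}Y_t\qquad\text{and}\qquad I:=\int_0^\zeta Y_s^{p-\kappa}\,ds
\]
are almost surely finite. Since $p<\kappa$, we get $\zeta\leq M^{\kappa-p}I<\infty$. The same inequality applied after time $\tau_m$ gives $\P(\sup_{\tau_m\leq t<\zeta}Y_t^p>r)\leq m^{-p}/r$. So $Y$ does tend to $0$ at time $\zeta$, and $T_0=\zeta<\infty$.
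\end{proof}

\section{The Largest Solution and the Proof of Theorem \ref{T1}}\label{S3}

From now on $\beta>1-1/\alpha$, so that $\eta$ and $\kappa$ lie in $(0,1)$. The lemmas of this section allow any initial value $x\geq0$. For any solution $Y$ of \eqref{imm}, the drift of $1+Y$ is at most $(\theta+1)(1+Y)$. Thus \eqref{super} gives
\begin{equation}\label{first}
\E[1+Y_\sigma]\leq(1+y)e^{(\theta+1)t}\qquad\text{for all stopping times }\sigma\leq t.
\end{equation}

We first show that the moment of order $\kappa$ of a solution is determined by the time the solution spends at $0$.

\begin{lemma}\label{moment}
For every solution $Z$ of \eqref{sde} and every bounded stopping time $\sigma$,
\[
\E[Z_\sigma^\kappa]=x^\kappa+\kappa(\theta-\theta_c)\,\E\Big[\int_0^\sigma\un{Z_s>0}\,ds\Big].
\]
\end{lemma}

\begin{proof}
Let $a>0$ and $R=Z/(Z+a)$. By \eqref{drifta} with $p=\kappa$ and $\eps=0$,
\[
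(Z_t+a)^\kappa-\kappa\int_0^t\big(\theta R_s^\eta-\theta_cR_s^{\alpha\beta}\big)\,ds
\]
is a local martingale. By \eqref{first} and $0\leq R\leq1$, its values at stopping times bounded by a given $t$ form a bounded set in $L^{1/\kappa}$. Since $1/\kappa>1$, it is a martingale, and its expectation at $\sigma$ is $(x+a)^\kappa$. As $a\downarrow0$, both $R_s^\eta$ and $R_s^{\alpha\beta}$ tend to $\un{Z_s>0}$. The claim follows by dominated convergence.
\end{proof}

The point of the following comparison is that only one of the two processes has to stay away from $0$.

\begin{lemma}\label{comp}
Let $Y$ be the solution of \eqref{imm} with $y>0$ and $\eps>0$. Let $Z$ be any solution of \eqref{imm} with initial value $y'\in[0,y]$ and immigration rate $\eps'\in[0,\eps]$. Then almost surely $Z_t\leq Y_t$ for all $t\geq0$.
\end{lemma}

\begin{proof}
For $r\in(0,1)$, $u>0$ and $v\geq0$, put $q_r(u,v):=(u^r-v^r)/(u-v)$, with $q_r(u,u):=0$. Since $z\mapsto z^r$ is increasing and concave,
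\[
0\leq q_r(u,v)\leq q_r(u,0)=u^{r-1}.
\]
The integrands in
\[
X_t:=\int_0^tq_\beta(Y_{s-},Z_{s-})\,dL_s+\theta\int_0^tq_\eta(Y_s,Z_s)\,ds
\]
are therefore non-negative and bounded on each $[0,\tau_m]$, and $\tau_m\uparrow\infty$ by Lemma \ref{pos}. So $X$ is a semimartingale without negative jumps. The difference $D:=Y-Z$ solves the linear equation
\[
D_t=y-y'+(\eps-\eps')t+\int_0^tD_{s-}\,dX_s.
\]
With $\mathcal E$ as in (F2), integration by parts shows that the non-negative process
\[
\mathcal E_t\Big(y-y'+(\eps-\eps')\int_0^t\mathcal E_s^{-1}\,ds\Big)
\]
solves the same equation. By (F1) it equals $D$.
\end{proof}

We can now let the immigration vanish.

\begin{lemma}\label{max}
Equation \eqref{sde} has a strong solution $\hat Z$ such that $Z\leq\hat Z$ for every solution $Z$ of \eqref{sde}. If $\theta>\theta_c$, then $\hat Z\in\mathcal S$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Construction.} Let $Y^n$ be the strong solution of \eqref{imm} with $y=x+1/n$ and $\eps=1/n$. By Lemma \ref{comp}, the sequence $Y^n$ decreases, and each $Y^n$ dominates every solution of \eqref{sde}. So does $\hat Z:=\lim_nY^n$, which is adapted to the augmented filtration of $L$.

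The left limits $Y^n_{s-}$ decrease to a predictable process $H_s$ and are dominated by the locally bounded process $Y^1_{s-}$. By (F3) for the stochastic integral in \eqref{imm}, and ordinary dominated convergence for the drift,
\[
Y^n_t\longrightarrow x+\int_0^tH_s^\beta\,dL_s+\theta\int_0^t\hat Z_s^\eta\,ds
\]
in probability, uniformly on bounded time intervals. Along a subsequence the convergence is almost surely locally uniform. Hence $\hat Z$ equals the right-hand side, it is c\`adl\`ag, and $H_s=\hat Z_{s-}$. Thus $\hat Z$ solves \eqref{sde}.

\smallskip
\textbf{Step 2: Time spent at zero.} If $\theta>\theta_c=g(\kappa)$, choose $p\in(0,\kappa)$ with $g(p)<\theta$. By \eqref{drift0} and Lemma \ref{pos}, the drift of $(Y^n)^p$ on $[0,\infty)$ is at least $p(\theta-g(p))(Y^n)^{p-\kappa}$. Let $\sigma_k\uparrow\infty$ be a localizing sequence for the corresponding local martingale. Using $z^p\leq 1+z$ and \eqref{first}, we get
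\[
p\big(\theta-g(p)\big)\,\E\Big[\int_0^{t\wedge\sigma_k}(Y^n_s)^{p-\kappa}\,ds\Big]\leq\E\big[(Y^n_{t\wedge\sigma_k})^p\big]\leq(2+x)e^{(\theta+1)t}.
\]
Let $k\to\infty$ and then $n\to\infty$. Since $p-\kappa<0$, monotone convergence gives
\[
\E\Big[\int_0^t\hat Z_s^{\,p-\kappa}\,ds\Big]<\infty\qquad\text{for all }t\geq 0,
\]
where $0^{p-\kappa}=\infty$. Hence $\hat Z\in\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A) By Lemma \ref{max}, $\hat Z$ is a strong solution in $\mathcal S$. Let $Z$ be any solution in $\mathcal S$. Then $Z_t\leq\hat Z_t$, while Lemma \ref{moment} gives
\[
\E[Z_t^\kappa]=x^\kappa+\kappa(\theta-\theta_c)t=\E[\hat Z_t^\kappa].
\]
So $Z_t=\hat Z_t$ almost surely for each $t$. By right-continuity the two processes are indistinguishable.

B) Let $\theta\leq\theta_c$ and let $Z$ be any solution. Subtracting the identities of Lemma \ref{moment} for $\sigma=t$ and $\sigma=t\wedge T_0$ gives
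\[
\E\big[Z_t^\kappa\un{T_0\leq t}\big]=\kappa(\theta-\theta_c)\,\E\Big[\int_{t\wedge T_0}^t\un{Z_s>0}\,ds\Big]\leq0.
\]
By right-continuity, $Z$ almost surely vanishes on $[T_0,\infty)$; that is, $Z=\bar Z$. Since $\theta\leq\theta_c<\Gamma(\alpha)$, Theorem \ref{T0} shows that $T_0<\infty$ almost surely. Hence $Z\notin\mathcal S$.
\end{proof}

\section{Self-Similarity and the Initial Condition}\label{S4}

The proof of part A) did not use $x>0$. So for $\theta>\theta_c$ and every $x\geq0$, the largest solution $\hat Z^x$ is the only solution in $\mathcal S$. In \cite[Section 4]{BDMZ} these solutions are related to the self-similar extensions of Rivero \cite{R} and Fitzsimmons \cite{F}, whose Cram\'er-type condition amounts to the existence of the exponent $p$ in Step 2 above. It is also shown there that the family is self-similar and weakly continuous in $x$. Both properties follow quickly from our construction, the second with an explicit bound.

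\begin{cor}
Let $\beta>1-1/\alpha$ and $\theta>\theta_c$.
\begin{itemize}
\item[i)] For $x\geq0$ and $c>0$, the process $(c\hat Z^x_{c^{-\kappa}t})_{t\geq0}$ has the law of $\hat Z^{cx}$.
\item[ii)] For $0\leq x\leq y$ we have $\hat Z^x\leq\hat Z^y$, and for every $r>0$
\[
\P\Big(\sup_{t\geq0}\big((\hat Z^y_t)^\kappa-(\hat Z^x_t)^\kappa\big)>r\Big)\leq\frac{y^\kappa-x^\kappa}{r}.
\]
\end{itemize}
\end{cor}

\begin{proof}
i) The rescaled process lies in $\mathcal S$ and solves \eqref{sde} from $cx$ with the noise $(c^{1-\beta}L_{c^{-\kappa}t})_{t\geq 0}$. It is therefore the largest solution for this noise, which has the law of $L$ because $1-\beta=\kappa/\alpha$. The law of the largest solution is determined by the initial value and the law of the noise, since this holds for the Lipschitz equations from which it is built.

ii) The order follows from Lemma \ref{comp} and the construction of $\hat Z^y$. By Lemma \ref{moment}, the non-negative process $(\hat Z^y)^\kappa-(\hat Z^x)^\kappa$ has mean $y^\kappa-x^\kappa$ at every bounded stopping time. It is thus a martingale, and the maximal inequality gives the bound.
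\end{proof}

\end{document}
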